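\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\gr}{gr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathtt{i}}

\begin{document}

\title{Diagonals of Rational Functions and\\ Differential Equations of Geometric Origin}
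\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that a linear differential operator over $\Qbar(t)$ is of geometric origin if and only if it is a right factor of the minimal operator of the diagonal of a rational function. This is the converse of a theorem of Christol. The construction is explicit: given a rational integrand in $n\geq 2$ variables depending on a parameter, we write down a diagonal in $n+2$ variables whose analytic continuations span a space containing all its periods. The number $n+2$ cannot be lowered. It follows that the Bombieri--Dwork conjecture is equivalent to the statement that every $G$-function is a linear combination of branches of a diagonal.
\end{abstract}

\tableofcontents

\section{Introduction}

The statements come first. They are followed by a discussion of earlier work and of the ideas in the proofs, and by two questions that remain.

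\subsection{Results}

Fix a subfield $k\subset\Qbar\subset\CC$ and write $\cD=k(t)[d/dt]$. If $G\in k(x_1,\dots,x_m)$ is regular at the origin, with Taylor series $\sum a_{j_1,\dots,j_m}x_1^{j_1}\cdots x_m^{j_m}$, we call
\[
F(t)=\Diag G=\sum_{j=0}^\infty a_{j,\dots,j}\,t^j
\]
a \emph{diagonal in $m$ variables}. Its \emph{minimal operator} $L_F\in\cD$ is the monic operator of least order that annihilates it. Its \emph{branches} are the germs obtained from it by analytic continuation.

Christol \cite{Ch85} proved that $L_F$ is \emph{of geometric origin}: its irreducible factors occur in Gauss--Manin connections of families of smooth projective varieties, \emph{see} Definition~\ref{dfn:geometric}. We answer the following two questions:

\begin{que}\label{que:which}
Which operators are factors of the minimal operator of a diagonal?
\end{que}

\begin{que}\label{que:many}
How many variables are needed to obtain a given factor?
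\end{que}

\begin{rem}
The word ``minimal'' matters, since any operator has a left multiple that annihilates $F$. Diagonals are very special among periods. They are \emph{globally bounded}, that is, $aF(at)$ has algebraic integer coefficients for some integer $a>0$. An operator of geometric origin need not have a nonzero globally bounded solution, or even a nonzero power series solution.
\end{rem}

The answer to Question~\ref{que:which} is that geometric origin is the only constraint:

\begin{thm}[Main Theorem]\label{thm:main}
For a nonzero operator $L\in\cD$ the following are equivalent:
\begin{enumerate}[(A)]
\item $L$ is of geometric origin;
\item there is a diagonal $F\in k[[t]]$ such that every solution of $L$ is a $\CC$-linear combination of branches of $F$;
\item there is a diagonal $F\in k[[t]]$ such that $L$ is a right factor of $L_F$.
\end{enumerate}
\end{thm}

The Bombieri--Dwork conjecture \cite{An89} predicts that the minimal operator of every $G$-function is of geometric origin. If a series $f\in\Qbar[[t]]$ is a linear combination of branches of $F$, then $L_Ff=0$, so the minimal operator of $f$ is a right factor of $L_F$. Thus the main Theorem gives:

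\begin{cor}
The Bombieri--Dwork conjecture holds if and only if every $G$-function is a $\CC$-linear combination of branches of a diagonal with coefficients in $\Qbar$.
\end{cor}

The diagonal in the main Theorem comes from a formula. Let $z=(z_1,\dots,z_n)$ and let $A,B\in k[z,t]$ with $B\neq0$. The \emph{periods} of $A/B$ are the functions
\begin{equation}\label{eq:period}
f(t)=\oint_\delta \frac{A(z,t)}{B(z,t)}\,dz_1\wedge\cdots\wedge dz_n
\end{equation}
where $\delta$ is a compact $n$-cycle, with complex coefficients, on which $B$ does not vanish.

\begin{thm}\label{thm:formula}
Let $n\geq2$. After a suitable translation of $z$ by a vector in $\QQ^n$, there is a polynomial $\ell\in\QQ[z,u,v,t]$, of degree at most one in $(z,u,v)$ and at most one in $t$, with the following property. The rational function of the $n+2$ variables $z_1,\dots,z_n,u,v$
\begin{equation}\label{eq:G}
G=\frac{z_1\cdots z_n\,u\,A(z,t)}{(1-u)\bigl((1-u)\,\ell-B(z,t)\bigr)}
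\qquad\text{where}\quad t=z_1\cdots z_n\,uv
\end{equation}
is regular at the origin, and every period of $A/B$ is a $\CC$-linear combination of branches of $\Diag G$.
\end{thm}

We turn to Question~\ref{que:many}. The \emph{geometric dimension} of an irreducible operator of geometric origin is the least dimension of the fibres of a smooth projective family in whose cohomology it occurs.

\begin{thm}\label{thm:variables}
Let $L\in\cD$ be irreducible, of geometric origin, and of geometric dimension $d\geq1$. Then:
\begin{enumerate}[(1)]
\item $L$ is a right factor of $L_F$ for some diagonal $F$ in $d+3$ variables.
\item If $\cD/\cD L$ is a composition factor of $\cD/\cD L_F$ for a diagonal $F$ in $m\leq d+2$ variables, then $m=d+2$ and the local monodromy of $L$ at $t=0$ has a Jordan block of size $d+1$.
\end{enumerate}
In particular, when there is no such block, the least number of variables is exactly $d+3$.
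\end{thm}

\begin{rem}
Take $k=\Qbar$. The operator of ${}_2F_1\left(\frac1{24},\frac5{24};\frac12;t\right)$ uniformises the compact Shimura curve of signature $(2,4,6)$. It has $d=1$, by Euler's integral and because its monodromy is infinite. Its local monodromy at $0$ is semisimple. Hence it is a right factor for a diagonal in four variables, and it does not occur for any diagonal in three.

For any $d\geq1$, consider the $d$-th symmetric power of the Legendre equation, translated so that $t=0$ is an ordinary point. It occurs in the $d$-th power of an elliptic curve and it has a Jordan block of size $d+1$ at a singular point, so its geometric dimension is $d$. By Lemma~\ref{lem:simple} below, its solutions are periods with $n=d+1$, and by Theorem~\ref{thm:variables} it requires $n+2$ variables. Thus the number of variables in Theorem~\ref{thm:formula} is optimal for all $n\geq2$.
\end{rem}

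\subsection{Context and ideas of the proofs}

Diagonals satisfy linear differential equations by the work of Christol \cite{Ch85} and Lipshitz \cite{Li88}. They are integrals over a vanishing torus \cite{De84,Ch85}, and they are the same as generating functions of multiple binomial sums \cite{BLS17}.

The factors of their minimal operators have been studied extensively, mostly by computer, in connection with lattice statistical mechanics. Boukraa, Hassani, Maillard and Weil \cite{BHMW13} conjectured that all irreducible factors are homomorphic to their adjoints, possibly after an algebraic extension. They later noted that a Hadamard cube is a counterexample \cite{BHMW14}. Orthogonal and symplectic Galois groups nevertheless dominate the computed examples, \emph{see} \cite{BBMW15}. Equations of Shimura curves were found in \cite{ABKM20} among the telescopers of rational functions, that is, the operators that annihilate all the periods of an integrand. For the comparison of telescopers and diagonals \emph{see} also \cite{HMZ23}. The main Theorem shows that every factor of a minimal telescoper already occurs for a diagonal. For instance, applied to the local systems of Yun \cite{Yu14}, it gives a diagonal whose minimal operator has a right factor with differential Galois group $E_8$.

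Christol \cite{Ch90} conjectured that every globally bounded convergent solution of a linear differential equation is itself a diagonal. We do not prove this conjecture. It was suggested in \cite{BHMW13} that a counterexample might be recognised from the irreducible factors of its minimal operator. For series of geometric origin, the main Theorem shows that no single factor can serve this purpose.

\smallskip

The proof of Theorem~\ref{thm:formula} goes as follows. The integrand defined by Equation~\eqref{eq:G} has residue $\pm A/B$ along $u=1$. Thus the periods of $A/B$ are integrals over tubes around $u=1$, while the diagonal is the integral over a torus. The difficulty is to reach the tubes from the torus by monodromy. We treat the coefficients of $\ell$ as independent variables and show that every differential equation satisfied by the torus integral is satisfied by the tube integrals. After a Laplace transform, this comes down to the fact that a function on a torus is determined by its Laurent coefficients. We then restrict to a general line.

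Two ingredients of this argument are classical. One is the passage between Gauss--Manin systems and twisted de Rham complexes, \emph{see} \cite{Ph79}. The other is Kashiwara's theorem on $D$-modules supported on a subvariety, whose proof underlies Lemma~\ref{lem:moments}. We prove directly what we need of both.

The lower bound in Theorem~\ref{thm:variables} uses the fact that the vanishing torus has extreme weight in the limit mixed Hodge structure. The link between diagonals and the extreme part of the monodromy filtration goes back to Christol \cite{Ch85,Ch90}. The relation between Jordan blocks at the origin and the number of variables needed for a given series is studied by Hassani, Maillard and Zenine \cite{HMZ25} and by Harder and Kramer-Miller \cite{HKM25}.

\subsection{Further questions}

Is every $G$-operator a right factor of the minimal operator of a globally bounded convergent series? By the main Theorem this would follow from the Bombieri--Dwork conjecture. A direct proof would show that Christol's conjecture implies the Bombieri--Dwork conjecture.

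\smallskip

Our construction makes no attempt to keep the order of $L_F$ small. What is the least possible order, for instance when $L$ uniformises a compact Shimura curve?

\subsection{Structure of the paper}

In Section~\ref{sec:origin} we recall the notion of geometric origin and express all solutions of an operator of geometric origin as periods of a single rational function. In Section~\ref{sec:main} we prove Theorem~\ref{thm:formula} and the main Theorem. In Section~\ref{sec:variables} we prove Theorem~\ref{thm:variables}.

\section{Geometric origin and rational integrals}\label{sec:origin}

In this Section we fix our terminology and reduce the main Theorem to the study of the integrals of Equation~\eqref{eq:period}.

\subsection{Our notion of geometric origin}

A \emph{connection} is a $\cD$-module of finite dimension over $k(t)$. A simple connection \emph{occurs} in another connection if it is one of its composition factors. For a smooth variety $Y$ over $k(t)$, we write $H^i(Y)$ for its algebraic de Rham cohomology with the Gauss--Manin connection. The next definition is that of Andr\'e \cite[Chapter~II]{An89}; note that it allows arbitrary extensions.

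\begin{dfn}\label{dfn:geometric}
A simple connection is \emph{of geometric origin} if it occurs in $H^i(Y)$ for some $i$ and some smooth projective variety $Y$ over $k(t)$. The least possible value of $\dim Y$ is its \emph{geometric dimension}. A connection is of geometric origin if all its composition factors are. We apply the same terms to an operator $L$ by way of the connection $\cD/\cD L$.
\end{dfn}

We use three standard facts.

\paragraph{Fact 1} (Grothendieck \cite{Gr66}, Deligne \cite{De70}.) Consider a family of smooth affine varieties over an open subset of an affine space, defined over $k$. Over a dense affine open subset $S$ of the base, defined over $k$, the family is topologically locally trivial. There its de Rham cohomology is a vector bundle with a regular connection, and integration identifies the homology of the fibres with the dual of the local system of flat sections. By regularity, every local subsystem of flat sections comes from an algebraic subconnection over $S_\CC$.

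\paragraph{Fact 2} (Deligne \cite{De71,De74}.) Let $X$ be a smooth variety of dimension $N$ over $k(t)$, and let $\overline X$ be a smooth projective compactification. The kernel of $H^i(\overline X)\to H^i(X)$ is the sum of the Gysin images of the cohomology of resolutions of the components of $\overline X\setminus X$.

If the boundary is a simple normal crossing divisor, then $H^i(X)$ has a weight filtration by subconnections $W_i\subset W_{i+1}\subset\cdots$ with semisimple graded pieces. The piece $W_i$ is the image of $H^i(\overline X)$. For $j\geq1$, the piece $\gr^W_{i+j}$ is a subquotient of the cohomology of the $j$-fold intersections of boundary components, which have dimension $N-j$. In particular $H^i(X)$ is of geometric origin.

\paragraph{Fact 3} (Zariski, \emph{see} \cite{HL73}.) If $S$ is the complement of a hypersurface in a complex affine space, then $\pi_1(\Lambda\cap S)\to\pi_1(S)$ is surjective for all lines $\Lambda$ in a dense Zariski open set of lines.

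\subsection{Reduction to rational integrals}

Fix a transcendental real number $t_1$. It is an ordinary point of every connection. From now on, solutions and periods are germs at $t_1$. Denote by $\cR$ the set of all germs of the form \eqref{eq:period}, for all $n\geq1$ and all $A,B\in k[z,t]$.

The \emph{values} of an element $e$ of a connection $M$ are the germs $\lambda(e)$, where $\lambda$ is a $\cD$-linear map from $M$ to holomorphic germs at $t_1$. Thus the values of $1\in\cD/\cD L$ are the solutions of $L$.

\begin{lem}\label{lem:simple}
Let $M$ be a simple connection of geometric origin and of geometric dimension $d$, and let $e\in M$. Then there is a rational function $A/B$, with $n=d+1$, such that all values of $e$ are periods of $A/B$.
\end{lem}

\begin{proof}
Choose an irreducible smooth projective $Y$ of dimension $d$ such that $M$ occurs in $H^i(Y)$. The weak and hard Lefschetz theorems and the minimality of $d$ give $i=d$. Since $Y$ is birational to a hypersurface, it has a dense open subset of the form $Y^\circ=\{B_1=0,\ B_2\neq0\}\subset\Aff^{d+1}$. By Fact~2 and minimality again, $M$ occurs in $H^d(Y^\circ)$. The residue map
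\[
H=H^{d+1}\bigl(\Aff^{d+1}\setminus\{B_1B_2=0\}\bigr)\longrightarrow H^d(Y^\circ)
\]
is surjective, because the affine variety $\{B_2\neq0\}$ has no cohomology in degree $d+2$. Hence $M$ is a quotient of a subconnection $H'\subset H$. Lift $e$ to $H'$ and represent the lift by a rational form $(A/B)\,dz$. A $\cD$-linear map from $H'$ to germs at the ordinary point $t_1$ extends to $H$. By Fact~1 the extension is integration over a cycle.
\end{proof}

\begin{lem}\label{lem:ring}
Any finite subset of $\cR$ consists of periods of a single rational function with $n\geq2$. The set $\cR$ is a $\CC$-algebra containing $k(t)$, and it is closed under taking primitives.
\end{lem}

\begin{proof}
Let $f_i$ be the period of $A_i/B_i$ on $\delta_i$, for $i=1,\dots,r$. Multiplying by forms $dy/y$ in new variables, we may assume that all the $f_i$ have the same $n$. Choose $e_i\in\QQ[y]$ with $e_i(i)=1$ and $e_i(j)=0$ for the other $j\in\{1,\dots,r\}$. Consider the rational function of $(z,y)$
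\[
\frac{\sum_i e_i(y)A_i}{\bigl(\sum_i e_i(y)B_i\bigr)\prod_i(y-i)}\,.
\]
Its period on the product of $\delta_i$ and a small circle around $y=i$ is a nonzero constant multiple of $f_i$. This proves the first assertion, and it shows that $\cR$ is a vector space. Products of periods are periods by Fubini's theorem, and clearly $k(t)\subset\cR$.

Now let $f$ be as in Equation~\eqref{eq:period}. Choose a disc around $t_1$ such that $B(\cdot,y)$ does not vanish on $\delta$ for $y$ in the disc, and choose a rational number $t_0$ in it. For $t$ near $t_1$, the smooth surface $pq=(y-t)(y-t_0)$ in $\CC^3$ contains the sphere given by $y\in[t_0,t]$ and $|p|=|q|$. Let $T$ be a thin Leray tube over this sphere. The residue of $dy\,dp\,dq/(pq-(y-t)(y-t_0))$ is $\pm\,dy\wedge dp/p$. Therefore
\[
\oint_{\delta\times T}\frac{A(z,y)\,dz\,dy\,dp\,dq}{B(z,y)\bigl(pq-(y-t)(y-t_0)\bigr)}
=\pm(2\pi\ii)^2\int_{t_0}^tf(y)\,dy\,.\qedhere
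\]
\end{proof}

\begin{lem}\label{lem:reduction}
If $L$ is of geometric origin, then all solutions of $L$ are periods of a single rational function $A/B$ with $n\geq2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ring}, it is enough to show that all values of all elements of a connection $M$ of geometric origin lie in $\cR$. We use induction on the length of $M$. Choose a subconnection $M_2$ with simple quotient $M_1$. In a basis adapted to $M_2$, the values of the basis vectors solve a system
\[
y_1'=C_1y_1+C_{12}y_2,\qquad y_2'=C_2y_2
\]
with coefficients in $k(t)$. The entries of $y_2$ lie in $\cR$ by induction.

Let $Y_1$ be a fundamental matrix of $y'=C_1y$. Its entries are values of elements of $M_1$, and the entries of $Y_1^{-1}$ are values of elements of the dual of $M_1$. This dual is of geometric origin by Poincar\'e duality. By Lemma~\ref{lem:simple} both matrices have entries in $\cR$. By Lemma~\ref{lem:ring}, so does $y_1=Y_1\int Y_1^{-1}C_{12}\,y_2\,dt$.
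\end{proof}

\section{Proof of the main Theorem}\label{sec:main}

In this Section we prove Theorem~\ref{thm:formula} and deduce the main Theorem from it. We first set up a family of integrals and two kinds of cycle.

\paragraph{The family of integrals} Fix $n\geq2$ and $A,B\in k[z,t]$. Put $N=n+1$ and $x=(x_1,\dots,x_N)=(z_1,\dots,z_n,u)$, and write $dx=dx_1\wedge\cdots\wedge dx_N$. Let
\[
Z=(\CC^\times)^N\setminus\{u=1\}.
\]
We denote by $\oo$ the ring of regular functions on $Z$ and by $\Omega^j$ the module of regular $j$-forms. The differential $d$ acts on $x$ only. For parameters $c$, $s=(s_0,\dots,s_N)$ and $t$, set
\[
v=\frac{t}{x_1\cdots x_N},\qquad w=\frac{B(z,t)}{1-u},\qquad h=s_0v+\sum_{i=1}^Ns_ix_i+w,\qquad g=c-h.
\]
Writing $\ell=c-s_0v-\sum_{i=1}^N s_ix_i$, our integrand is
\begin{equation}\label{eq:xi}
\xi=\frac{A\,dx}{(1-u)^2\,g}=\frac{A\,dx}{(1-u)\bigl((1-u)\ell-B\bigr)}\,.
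\end{equation}

\paragraph{The torus} Let $\gamma\subset Z$ be the torus $|x_1|=\dots=|x_N|=1/2$. The function
\[
\Phi(c,s,t)=\frac1{(2\pi\ii)^N}\oint_\gamma\xi
\]
is holomorphic on the connected open set $\cU\subset\CC^{N+3}$ where $|c|>\max_\gamma|h|$.

\paragraph{The tubes} Finitely many cycles span the $n$-th homology of $\{B(\cdot,t_1)\neq0\}\subset\CC^n$. After translating $z$ by a large rational vector, we may assume that they all lie in an open polydisc $\Delta\subset(\CC^\times)^n$. This is the translation in Theorem~\ref{thm:formula}, and it does not change the periods. The open set
\[
U=\Delta\times\{0<|u-1|<1\}\subset Z
\]
is Stein and has the homotopy type of a circle. Hence every closed holomorphic form of degree at least two on $U$ is the differential of a holomorphic form.

Let $\delta\subset\Delta$ be one of our cycles, and let $f$ be the period of $A/B$ on $\delta$. Let $(c,s,t)$ vary in a small neighbourhood of any given point with $t=t_1$. For small $\varepsilon$, the function $(1-u)\ell-B$ has no zero on $\delta\times\{|u-1|\leq\varepsilon\}$. Thus $\sigma=\delta\times\{|u-1|=\varepsilon\}$ is a cycle in $U\setminus\{g=0\}$. Taking the residue of \eqref{eq:xi} at $u=1$ gives
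\begin{equation}\label{eq:tube}
\oint_\sigma\xi=\pm2\pi\ii\,f(t).
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:formula}} Let $S\subset\Aff^{N+3}$ be an open set as in Fact~1 for the family of varieties $Z\setminus\{g=0\}$. Consider a line
\[
\Lambda\colon\quad t\longmapsto\bigl(c(t),s(t),t\bigr)
\]
where $c(t)$ and the $s_i(t)$ are polynomials of degree at most one with rational coefficients. We require that $\pi_1(\Lambda\cap S)\to\pi_1(S)$ be surjective, and that
\begin{equation}\label{eq:large}
|c(0)|>\max_{|x_i|\leq1/2}\Bigl|\sum_{i=1}^Ns_i(0)x_i+\frac{B(z,0)}{1-u}\Bigr|.
\end{equation}
Such a line exists by Fact~3, since the rational lines satisfying \eqref{eq:large} are Zariski dense.

Restricting $\ell$ to $\Lambda$ gives the polynomial in the statement. By \eqref{eq:large}, the function $G$ of Equation~\eqref{eq:G} is holomorphic near the polydisc $\{|x_i|\leq1/2,\ |v|\leq\rho\}$ for some $\rho>0$. Integrating its Taylor series term by term, we find for small $t$
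\[
F(t):=\Diag G=\frac1{(2\pi\ii)^N}\oint_\gamma G\Bigl(x,\frac t{x_1\cdots x_N}\Bigr)\frac{dx}{x_1\cdots x_N}=\Phi\bigl(c(t),s(t),t\bigr).
\]

The point of $\Lambda$ with $t=t_1$ lies in $S$, because $t_1$ is transcendental. By Lemma~\ref{lem:span} below, near this point every period of $A/B$ is a linear combination of continuations of $\Phi$ along paths in $S$. We may take these paths to start at a point of $\Lambda\cap S$ with $t$ small. Each of them is then homotopic to a path in $\Lambda\cap S$. So each continuation restricts on $\Lambda$ to a branch of $F$. \qed

\paragraph{Proof of the main Theorem} The implication (A)$\Rightarrow$(B) follows from Lemma~\ref{lem:reduction} and Theorem~\ref{thm:formula}.

Assume (B). Then $L_F$ annihilates all solutions of $L$, and so does the remainder of the right division of $L_F$ by $L$. This remainder has smaller order than $L$, so it is zero. This gives (C).

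The implication (C)$\Rightarrow$(A) is Christol's theorem, and we recall the argument. By Cauchy's formula a diagonal $F$ is a period of a rational function. So $\cD/\cD L_F$ is a subquotient of the cohomology of a smooth affine variety, and it is of geometric origin by Fact~2. The same then holds for its quotient $\cD/\cD L$. \qed

\medskip

It remains to prove Lemma~\ref{lem:span}. We reach it in three steps, of which the first concerns exponential integrals.

\begin{lem}\label{lem:moments}
Fix a complex number $t\neq0$ and put
\[
\psi=s_0v+\sum_{i=1}^Ns_ix_i+\tau w\in\oo[s,\tau].
\]
Suppose that $\Theta\in\Omega^N[s,\tau]$ satisfies $\oint_\gamma e^{\psi}\,\Theta=0$ for all $(s,\tau)$. Then $\Theta=d\eta+d\psi\wedge\eta$ for some $\eta\in\Omega^{N-1}[s,\tau]$.
\end{lem}

\begin{proof}
For $r\in\oo[s,\tau]$ write $I(r)=\oint_\gamma e^\psi r\,dx$, an entire function of $(s,\tau)$. For $1\leq i\leq N$ let
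\[
\nabla_i=\frac\partial{\partial x_i}+\frac{\partial\psi}{\partial x_i}
=\frac\partial{\partial x_i}+s_i+s_0\frac{\partial v}{\partial x_i}+\tau\frac{\partial w}{\partial x_i}\,.
\]
Then $I\circ\nabla_i=0$, and we have to show that the kernel of $I$ is the sum of the images of the $\nabla_i$. By induction on the degree in $s_1,\dots,s_N$, every $r$ is congruent modulo these images to an element of $\oo[s_0,\tau]$. So it suffices to show that
\[
\cK=\{r\in\oo[s_0,\tau] : I(r)=0\}
\]
is zero.

Let $r\in\cK$. Differentiating $I(r)=0$ with respect to $s_i$, for $i\geq1$, shows that $x_ir\in\cK$. Thus $\cK$ is a $\CC[x]$-module. Differentiating with respect to $s_0$ and $\tau$ shows that
\[
\frac{\partial r}{\partial s_0}+vr\in\cK\qquad\text{and}\qquad\frac{\partial r}{\partial\tau}+wr\in\cK.
\]
Multiply the first element by $x_1\cdots x_N$ and subtract $tr$. Multiply the second by $1-u$ and subtract $Br$. We obtain
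\[
x_1\cdots x_N\,\frac{\partial r}{\partial s_0}\in\cK\qquad\text{and}\qquad(1-u)\,\frac{\partial r}{\partial\tau}\in\cK.
\]
If $\cK\neq0$, repeated use of these two operations produces a nonzero $r\in\cK\cap\oo$. The Taylor coefficients of $I(r)$ at the origin then give
\[
\oint_\gamma v^{j_0}x_1^{j_1}\cdots x_N^{j_N}\,r\,dx=0\qquad\text{for all }j_0,\dots,j_N\geq0.
\]
Since $t\neq0$, these monomials span all Laurent polynomials in $x$. So every coefficient of the Laurent expansion of $r$ near $\gamma$ vanishes, and $r=0$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $P$ be a linear differential operator in $(c,s,t)$ with polynomial coefficients. If $P\Phi=0$ on $\cU$, then $\oint_\sigma P\xi=0$ for every tube $\sigma$ as above.
\end{lem}

\begin{proof}
After applying $P$ to $\xi$, fix a value of $t$ near $t_1$. Then $P\xi\in\Omega^N[c,s][1/g]$. Substituting $c=g+h$, we write it as a finite sum
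\begin{equation}\label{eq:polar}
P\xi=\theta+\sum_{j\geq0}\frac{j!\,\theta_j}{g^{j+1}}\qquad\text{with}\quad\theta\in\Omega^N[c,s],\quad\theta_j\in\Omega^N[s].
\end{equation}
For large $|c|$ we have, uniformly on $\gamma$,
\[
\frac{j!}{(c-h)^{j+1}}=\sum_{l\geq0}\frac{(j+l)!}{l!}\,\frac{h^l}{c^{\,j+l+1}}\,.
\]
The integral of $\theta$ over $\gamma$ is a polynomial in $c$. Therefore, for $m\geq0$, the coefficient of $c^{-m-1}$ in the identity $\oint_\gamma P\xi=0$ gives
\[
\sum_{j+l=m}\oint_\gamma\frac{h^l}{l!}\,\theta_j=0.
\]
Multiplying by $\tau^m$ and summing over $m$, we get
\[
\oint_\gamma e^{\tau h}\sum_j\tau^j\theta_j=0.
\]

The substitution $s\mapsto s/\tau$ turns $\tau h$ into the function $\psi$ of Lemma~\ref{lem:moments}. For a large integer $e$, that Lemma applies to $\Theta=\tau^e\sum_j\tau^j\theta_j(s/\tau)$. Undoing the substitution and dividing by $\tau^e$, we find
\begin{equation}\label{eq:twisted}
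\sum_{j\geq0}\tau^j\theta_j=(d+\tau\,dh\wedge)\,\eta,\qquad\eta=\sum_{j\geq-e}\tau^j\eta_j
\end{equation}
with finitely many nonzero $\eta_j\in\Omega^{N-1}[s]$.

Now fix $s$ as well and restrict to $U$. We remove the negative powers of $\tau$ from $\eta$. If $e>0$, the coefficient of $\tau^{-e}$ in \eqref{eq:twisted} shows that $\eta_{-e}$ is closed. It has degree $N-1=n\geq2$, so $\eta_{-e}=d\beta$ for a holomorphic form $\beta$ on $U$. Subtract $(d+\tau\,dh\wedge)(\tau^{-e}\beta)$ from $\eta$. This removes the term in $\tau^{-e}$, and it preserves \eqref{eq:twisted} because $(d+\tau\,dh\wedge)^2=0$. After $e$ steps we have finitely many holomorphic forms $\eta_j$ on $U$ with
\[
\theta_j=d\eta_j+dh\wedge\eta_{j-1}\quad(j\geq0),\qquad\eta_{-1}=0.
\]
Since $dg=-dh$, it follows that on $U\setminus\{g=0\}$
\[
\sum_{j\geq0}\frac{j!\,\theta_j}{g^{j+1}}=d\Bigl(\sum_{j\geq0}\frac{j!\,\eta_j}{g^{j+1}}\Bigr).
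\]
The remaining term $\theta$ of \eqref{eq:polar} is a holomorphic form of top degree on $U$, so it is exact too. The cycle $\sigma$ lies in $U\setminus\{g=0\}$, and the result follows from Stokes' theorem.
\end{proof}

\begin{lem}\label{lem:span}
Let $p\in S$ be a point with $t=t_1$, and let $p_0\in S\cap\cU$. Near $p$, every period $f(t)$ of $A/B$ is a linear combination of continuations of $\Phi$ along paths in $S$ from $p_0$ to $p$.
\end{lem}

\begin{proof}
Let $\cH$ be the bundle over $S_\CC$ of the $N$-th de Rham cohomology of $Z\setminus\{g=0\}$. Let $\cE\subset\cH$ be the subconnection generated by the class of $\xi$. In the local system of homology groups, let $\LL$ be the subsystem generated by the class of $\gamma$ at $p_0$. By Fact~1, the annihilator of $\LL$ is an algebraic subconnection $\cH'\subset\cH$. Note that $\cE$, $\cH'$ and $\cE\cap\cH'$ are subbundles, because they are coherent and stable under the connection.

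Take a section of $\cE\cap\cH'$ over $S$. After multiplication by a nonzero polynomial, it is the class of $P\xi$ for an operator $P$ with polynomial coefficients. Its integral over $\gamma$ vanishes near $p_0$. Hence $P\Phi=0$ on the connected set $\cU$, and by Lemma~\ref{lem:transfer} the integral of the section over a tube $\sigma$ vanishes near $p$.

Since $S$ is affine, global sections generate $\cE\cap\cH'$. So in the fibre at $p$ we have
\[
[\sigma]\in(\cE_p\cap\cH'_p)^\perp=\cE_p^\perp+\LL_p.
\]
Choose $\gamma'\in\LL_p$ with $[\sigma]-\gamma'\in\cE_p^\perp$. The annihilator of $\cE$ is a local system, so $\oint_\sigma\xi=\oint_{\gamma'}\xi$ throughout a neighbourhood of $p$. The right hand side is a linear combination of continuations of $\Phi$. By Equation~\eqref{eq:tube}, the left hand side is $\pm2\pi\ii\,f$. The periods $f$ arising from our finitely many cycles $\delta$ span all periods of $A/B$.
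\end{proof}

\section{Proof of Theorem~\ref{thm:variables}}\label{sec:variables}

In this Section we count variables. Write $M=\cD/\cD L$, a simple connection of geometric dimension $d\geq1$. All Jordan blocks below are those of the local monodromy at $t=0$. By the monodromy theorem \cite{Ka70}, the blocks of a simple connection of geometric dimension $e$ have size at most $e+1$.

\paragraph{Notation} Let $F=\Diag(R/Q)$ be a diagonal in $m=N+1$ variables, where $R,Q\in k[x_0,\dots,x_N]$ and $Q(0)\neq0$. If $N=0$ then $F$ is rational and $M$ does not occur in $\cD/\cD L_F$. So we assume that $N\geq1$. Let
\[
X=\{x_0\cdots x_N=t,\ Q\neq0\}.
\]
This is an open subset of an $N$-dimensional split torus over $k(t)$. Write $H=H^N(X)$. For small $t$, let $\lambda$ be the functional on $H$ given by $(2\pi\ii)^{-N}$ times integration over the torus $|x_0|=\dots=|x_N|$. It is $\cD$-linear, and it maps the class of $(R/Q)\,dx_1\cdots dx_N/(x_1\cdots x_N)$ to $F$. Consequently, if $\lambda$ vanishes on a subconnection $H'\subset H$, then $\cD/\cD L_F$ is a subquotient of $H/H'$.

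\paragraph{Proof of Theorem~\ref{thm:variables}} By Lemma~\ref{lem:simple}, all solutions of $L$ are periods of one rational function with $n=d+1\geq2$. Theorem~\ref{thm:formula} gives a diagonal $F$ in $d+3$ variables such that $L_F$ annihilates these solutions. This proves~(1).

For (2), suppose that $M$ occurs in $\cD/\cD L_F$ and that $N\leq d+1$. Then $M$ occurs in $H$. By Lemma~\ref{lem:weights} we have $N=d+1$, and $M$ occurs in no graded piece of $H$ other than $\gr^W_{N+1}H$. This piece is semisimple, so it splits as $E\oplus E'$, where $E$ is a sum of copies of $M$ and $M$ does not occur in $E'$. Let $H'\subset W_{N+1}H$ be the preimage of $E$. Then $M$ does not occur in $H/H'$, so $\lambda$ does not vanish on $H'$. By Lemma~\ref{lem:limit}, $M$ has a Jordan block of size $d+1$. \qed

\begin{lem}\label{lem:weights}
Every composition factor of $\gr^W_{N+1}H$ has geometric dimension at most $N-1$. Every composition factor of the other graded pieces of $H$ is trivial or has geometric dimension at most $N-2$.
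\end{lem}

\begin{proof}
For the pieces of weight greater than $N$, this is Fact~2. The piece $W_NH$ is a quotient of $H^N(\overline X)$, where $\overline X$ is a smooth projective variety, rational over $k(t)$. By resolution of indeterminacy, there is a birational morphism to $\overline X$ from an iterated blow-up of $\PP^N$ along smooth centres of dimension at most $N-2$. The cohomology of $\overline X$ injects into that of this blow-up. The claim follows from the blow-up formula.
\end{proof}

\begin{lem}\label{lem:limit}
Let $N=d+1$ and let $H'$ be as above. If all Jordan blocks of $M$ have size at most $d$, then $\lambda$ vanishes on $H'$.
\end{lem}

\begin{proof}
The nearby fibre $H_{\lim}$ of $H$ at $t=0$ carries a limit mixed Hodge structure \cite{SZ85,Sa90}. Denote its weight filtration by $V_\bullet$. On $\gr^W_jH_{\lim}$, it induces the monodromy filtration centred at $j$. Thus a Jordan block of size $b$ in $\gr^W_jH$ contributes weights at most $j+b-1$.

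The torus that defines $\lambda$ generates the top homology of the Milnor fibre of the function $x_0\cdots x_N$ at the origin. Since $Q(0)\neq0$, this Milnor fibre lies in $X$. Up to a nonzero constant, $\lambda$ is therefore the restriction map from $H_{\lim}$ to the $N$-th cohomology of the stalk of nearby cycles at the origin. This map is a morphism of mixed Hodge structures \cite{Sa90}. The special fibre is a reduced normal crossing divisor with $N+1$ branches at the origin, so the target is $\QQ(-N)$, of weight $2N$. Hence $\lambda$ vanishes on $V_{2N-1}$.

It is now enough to show that $H'_{\lim}\subset V_{2N-1}$. The connection $W_NH$ is semisimple. By Lemma~\ref{lem:weights} and the monodromy theorem, its Jordan blocks have size at most $N-1$. So $W_NH_{\lim}\subset V_{2N-2}$.

By assumption, the blocks of the summand $E\subset\gr^W_{N+1}H$ have size at most $N-1$ too. So its weights are at most $(N+1)+(N-2)=2N-1$. Therefore
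\[
H'_{\lim}\subset V_{2N-1}+W_NH_{\lim}=V_{2N-1}.\qedhere
\]
\end{proof}

\end{document}
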